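\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,theorem}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{remark}[theorem]{\sc Remark}}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}

\title{\bf HOPF ACTIONS THAT DO NOT EXTEND\\ TO RINGS OF QUOTIENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\setcounter{section}{-1}

\section{Foreword}

Automorphisms and derivations of an algebra $A$ are inherited by the usual rings of
quotients of $A$. Is this true for an action of an arbitrary Hopf algebra $H$? The problem
goes back to M.~Cohen \cite{Coh}, who extended the action to a Martindale ring built from
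the $H$-stable ideals only. S.~Montgomery \cite{Mo2} obtained an extension to the whole
Martindale ring under a continuity assumption, which holds for pointed $H$. S.~Skryabin and
F.~Van Oystaeyen \cite{SVO} proved that the action of any $H$ extends to the classical ring
of quotients, provided this ring is Artinian. The maximal ring of quotients was studied by
C.~Lomp \cite{Lo1}, whose survey \cite[\S 2]{Lo2} reviews the problem. We know of no
earlier example in which an extension to one of these rings fails to exist.

We show that the answer is negative for all of them.

First, the algebra $k[SL_2]$ of regular functions on $SL_2$ acts on a domain in such a way
that the action extends to neither the left, right or symmetric Martindale ring, nor the
left or right maximal ring of quotients (Theorem \ref{main1}). This holds over every field,
and for every quantum $SL_2$ as well. There are also finitely generated prime examples
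(Proposition \ref{affine}).

Second, the Artinian hypothesis in \cite{SVO} cannot be dropped, even for a six-dimensional
semisimple Hopf algebra acting on a primitive algebra (Theorem \ref{main2}).

Third, for the function algebras of complex affine algebraic groups we determine exactly
when an extension to the Martindale rings, or to the classical ring, always exists. For
the classical ring we do the same for all complex cosemisimple Hopf algebras (Section
\ref{sharp}).

\section{Preliminaries}

Algebras are associative unital algebras over a field $k$. Hopf algebras are assumed to
have a bijective antipode $S$. We use Sweedler's notation $\Delta h=\sum h_1\otimes h_2$,
and $\Delta^{(n)}:H\to H^{\otimes n}$ is the iterated comultiplication. For a coalgebra $C$
and an algebra $B$, the space $\Hom(C,B)$ carries the convolution product. General
references are \cite{BMM,Lam} for rings of quotients and \cite{Mo1} for Hopf algebras.

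\subsection{Rings of quotients}\label{quot}

A right ideal $\mathfrak a\subset A$ is dense if for all $a,b\in A$ with $b\ne0$ there is
$y\in A$ such that $ay\in\mathfrak a$ and $by\ne0$. Let $Q^r_{\max}(A)$ be the maximal
right ring of quotients. For any $s_1,\ldots,s_m\in Q^r_{\max}(A)$, the elements $a\in A$
with all $s_ia\in A$ form a dense right ideal. In particular, this right ideal is nonzero.
The ring $Q^l_{\max}(A)$ has the symmetric property.

Let $A$ be prime. The right Martindale ring $Q^r(A)$ consists of those
$s\in Q^r_{\max}(A)$ for which $sJ\subset A$ for some nonzero two-sided ideal $J$. The ring
$Q^l(A)$ is defined symmetrically. Requiring $sJ+Js\subset A$ gives the symmetric
Martindale ring $Q^s(A)$, which is a subring of both $Q^r(A)$ and $Q^l(A)$. Its elements
are obtained as follows. Suppose that $f,g:J\to A$ are, respectively, right and left
$A$-linear maps on a nonzero ideal, and
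\begin{equation}\label{balanced}
j\,f(j')=g(j)\,j',\qquad j,j'\in J.
\end{equation}
Then there is a unique $s\in Q^s(A)$ with $sj=f(j)$ and $js=g(j)$ for all $j\in J$.

An overring $Q\supset A$ is a classical right ring of quotients if the regular elements
of $A$ are invertible in $Q$ and each element of $Q$ has the form $ay^{-1}$ with
$a,y\in A$, $y$ regular. In this case, for any $s_1,\ldots,s_m\in Q$ there is a regular
$y\in A$ with all $s_iy\in A$.

\subsection{Actions and denominators}

Let $A$ be a left $H$-module algebra. We say that {\it the action extends} to an overring
$Q$ if $Q$ has some $H$-module algebra structure for which $A$ is an $H$-module subalgebra.
The following standard identities hold in any $H$-module algebra:
\begin{align}
a\,(S(h)\cdot b)&=\sum S(h_1)\cdot\big((h_2\cdot a)\,b\big), &
(S^{-1}(h)\cdot b)\,a&=\sum S^{-1}(h_2)\cdot\big(b\,(h_1\cdot a)\big),\label{id1}\\
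(h\cdot a)\,b&=\sum h_1\cdot\big(a\,(S(h_2)\cdot b)\big), &
b\,(h\cdot a)&=\sum h_2\cdot\big((S^{-1}(h_1)\cdot b)\,a\big).\label{id2}
\end{align}
All our negative results rest on the next observation.

\begin{lemma}\label{obstruction}
Suppose that the action extends to $Q$. Let $s\in Q$, $h\in H$. There are
$s_1,\ldots,s_m\in Q$ such that, for $a\in A$,
$$s_1a,\ldots,s_ma\in A\quad\Longrightarrow\quad s\,(h\cdot a)\in A.$$
The same holds with all the products reversed.
\end{lemma}

{\bf Proof.} Write $\Delta(S^{-1}h)=\sum_{i=1}^m h_i'\otimes h_i''$ and put
$s_i=h_i''\cdot s$. By the first identity in \eqref{id1},
$s\,(h\cdot a)=\sum_i S(h_i')\cdot(s_ia)$. The second identity gives the other statement.
\hfill $\square$

\medskip

We shall use three known results.

\begin{lemma}\label{Tak} {\rm(\cite{Tak}, \cite[Lemma 5.2.10]{Mo1})}
An element of $\Hom(C,B)$ is invertible if and only if its restriction to the coradical of
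$C$ is invertible.
\end{lemma}

\begin{proposition}\label{contin} {\rm(\cite{Mo2})}
Let $A$ be a prime $H$-module algebra. Suppose that for every nonzero ideal $I\subset A$
and every finite dimensional subcoalgebra $C\subset H$, the ideal
$\{a\in A\,|\,C\cdot a\subset I\}$ is nonzero. Then the action extends to $Q^r(A)$,
$Q^l(A)$ and $Q^s(A)$.
\end{proposition}

\begin{proposition}\label{pointed}
If $H$ is pointed and an $H$-module algebra $A$ has a classical right ring of quotients
$Q$, then the action extends to $Q$.
\end{proposition}

{\bf Proof.} The action defines an algebra homomorphism $A\to\Hom(H,Q)$. Group-like
elements act by automorphisms, so they preserve regularity. By Lemma \ref{Tak}, regular
elements have invertible images, and the homomorphism extends to $Q$. This defines
$h\cdot s$ for $s\in Q$. The expressions $h\cdot(h'\cdot s)$ and $(hh')\cdot s$ give two
algebra homomorphisms $Q\to\Hom(H\otimes H,Q)$. They agree on $A$, hence on $Q$. For the
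same reason $1\cdot s=s$. \hfill $\square$

\subsection{The simplest example}

Here is the mechanism behind Section \ref{mart}, where the proofs are given. Let $G=SL_2$.
Make $B=\bigoplus_{n\ge0}k[G^n]$ an algebra by concatenating the lists of arguments, and
let $k[G]$ act on it by
$$(h\cdot z)(g_1,\ldots,g_n)=h(g_1g_2\cdots g_n)\,z(g_1,\ldots,g_n).$$
The functions which are independent of at least one of their arguments span a nonzero ideal
$I\subset B$.

The matrix entry $t_{11}(g_1\cdots g_n)$ has degree one in each $g_i$. Its leading part is
its restriction to matrices of rank one, and this restriction is nonzero. Multiplication by
this entry therefore raises the degree in all the arguments at once. It follows that
$t_{11}\cdot z\in I$ only for $z=0$, so the assumption of Proposition \ref{contin} fails.

\section{The Martindale and the maximal rings of quotients}\label{mart}

\subsection{\boldmath A filtration of $k[SL_2]_q$}

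Fix $q\in k^\times$; the value $q=1$ and all roots of unity are allowed. In this section
$K=k[SL_2]_q$ is the Hopf algebra with generators $t_{ij}$, $i,j=1,2$, the comultiplication
$\Delta t_{ij}=\sum_l t_{il}\otimes t_{lj}$, and the relations
\begin{gather*}
t_{i1}t_{i2}=q\,t_{i2}t_{i1},\qquad t_{1j}t_{2j}=q\,t_{2j}t_{1j},\qquad
t_{12}t_{21}=t_{21}t_{12},\\
t_{11}t_{22}-q\,t_{12}t_{21}=1=t_{22}t_{11}-q^{-1}t_{12}t_{21}.
\end{gather*}
It has the well-known basis (see \cite[Chapter 4]{KS})
\begin{equation}\label{basis}
t_{11}^{\,i}t_{12}^{\,j}t_{21}^{\,l}\quad(i,j,l\ge0),\qquad
t_{22}^{\,i}t_{12}^{\,j}t_{21}^{\,l}\quad(i\ge1,\ j,l\ge0).
\end{equation}
Let $K_m$ be the span of the products of at most $m$ generators. The relations rewrite
any such product in the basis \eqref{basis} without raising the degree. Hence $K_m$ is
spanned by the basis monomials of degree at most $m$. Put
$\Gamma=\gr K=\bigoplus_{m\ge0}\Gamma_m$ and $\Gamma_+=\bigoplus_{m\ge1}\Gamma_m$. The
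algebra $K^{\otimes n}$ is filtered by the total degree, and
$\gr K^{\otimes n}=\Gamma^{\otimes n}$.

\begin{lemma}\label{leading}
Let $n\ge1$.

1. The algebra $\Gamma^{\otimes n}$ is a domain.

2. If $c\in K_m\setminus K_{m-1}$, $m\ge1$, then the leading term of $\Delta^{(n)}(c)$ is
a nonzero element of $\Gamma_m^{\otimes n}$.
\end{lemma}

{\bf Proof.} Let $P$ be the algebra with generators $\xi_1,\xi_2,\eta_1,\eta_2$ and the
relations
$$\xi_1\xi_2=q\,\xi_2\xi_1,\qquad\eta_1\eta_2=q\,\eta_2\eta_1,\qquad
\xi_i\eta_j=\eta_j\xi_i.$$
The leading parts of the relations of $K$ define an algebra which is spanned by the
monomials \eqref{basis} and maps onto $\Gamma$. So they are defining relations of $\Gamma$.
They are satisfied by the elements $\xi_i\eta_j\in P$. Under $t_{ij}\mapsto\xi_i\eta_j$ the
monomials \eqref{basis} go to nonzero multiples of distinct monomials of $P$. Thus
$\Gamma\subset P$. Since $P^{\otimes n}$ is a skew polynomial ring, the first statement
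follows.

Write $c=f(t_{ij})+c'$, where $f$ is a homogeneous noncommutative polynomial of degree $m$
and $c'\in K_{m-1}$. Then $f(\xi_i\eta_j)\ne0$. Let a superscript indicate the tensor
factor of $P^{\otimes n}$. The leading term of $\Delta^{(n)}(t_{ij})$ is
$$\xi_i^{(1)}\eta_j^{(n)}\,p,\qquad\text{where}\quad
p=\prod_{r=1}^{n-1}\left(\eta_1^{(r)}\xi_1^{(r+1)}+\eta_2^{(r)}\xi_2^{(r+1)}\right).$$
The nonzero element $p$ commutes with all $\xi_i^{(1)}$ and $\eta_j^{(n)}$. Hence
$\Delta^{(n)}(c)$, which has degree at most $nm$, has the class
$f\big(\xi_i^{(1)}\eta_j^{(n)}\big)\,p^m$ in degree $nm$. This class is a nonzero element
of $\Gamma_m^{\otimes n}$. \hfill $\square$

\subsection{A free module algebra}

Let $B=\bigoplus_{n\ge0}K^{\otimes n}$ be the tensor algebra of the vector space $K$. It is
a free algebra, hence a domain. It is a $K$-module algebra: $h\in K$ acts on $K^{\otimes n}$
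as left multiplication by $\Delta^{(n)}(h)$, and on the scalars by $\varepsilon(h)$. We
write $[h]$ for $h\in K$ regarded as an element of $B$ of degree one, and put
$$x=[1],\qquad I=BxB.$$

\begin{proposition}\label{escape}
Let $c\in K\setminus k$ and $\varepsilon(c)=1$. If $z\in B$ and $c\cdot z\in I$, then
$z=0$.
\end{proposition}

{\bf Proof.} The ideal $I$ is homogeneous and the action preserves the grading, so we may
assume that $z\in K^{\otimes n}$. For $n=0$ one has $c\cdot z=z$ and $I\cap k=0$.

Let $n\ge1$, $z\ne0$. By Lemma \ref{leading}, the leading term of $\Delta^{(n)}(c)\,z$ is
the product of the leading terms of the two factors. It is a nonzero element of the ideal
$\Gamma_+^{\otimes n}$. On the other hand, $I\cap K^{\otimes n}$ is spanned by the tensor
products of monomials \eqref{basis} in which at least one factor equals $1$. The leading
term of a nonzero element of this span does not lie in $\Gamma_+^{\otimes n}$. Therefore
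$c\cdot z\notin I$. \hfill $\square$

\medskip

We want $x$ to become a fraction, all of whose denominators lie in $I$. For that purpose,
consider the $K$-submodules of $B$ generated by $xI$ and $Ix$:
$$N=K\cdot(xI),\qquad N'=K\cdot(Ix).$$

\begin{lemma}\label{NN}
1. $N$ is a right ideal of $B$, and $N'$ is a left ideal of $B$.

2. If $b\in B$, and either $xb\in N$ or $bx\in N'$, then $b\in I$.
\end{lemma}

{\bf Proof.} Since $xI$ is a right ideal and $Ix$ is a left ideal, the first statement
follows from \eqref{id2}.

Consider the linear map
$$\alpha:K\otimes B\to B,\qquad h\otimes b\mapsto h\cdot(xb)=\sum[h_1]\,(h_2\cdot b).$$
It is injective, because $[h]\,b\mapsto\sum h_1\otimes S(h_2)\cdot b$ is a left inverse.
One has $N=\alpha(K\otimes I)$ and $xb=\alpha(1\otimes b)$. So $xb\in N$ implies $b\in I$.
For $N'$, use the map $b\otimes h\mapsto h\cdot(bx)$, which has the left inverse
$b\,[h]\mapsto\sum S^{-1}(h_1)\cdot b\otimes h_2$. \hfill $\square$

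\subsection{An action that does not extend}

Put
\begin{equation}\label{defA}
A=k\oplus(N\cap N'),\qquad J=N\cap N'\cap I.
\end{equation}
By Lemma \ref{NN}, $A$ is a $K$-module subalgebra of $B$. In particular, it is a domain.
The subspace $J$ is an ideal of $A$, and it is nonzero since $x^2\in J$.

\begin{lemma}\label{fraction}
There is an element $s\in Q^s(A)$ with the following property: if $a\in A$, and either
$sa\in A$ or $as\in A$, then $a\in I$.
\end{lemma}

{\bf Proof.} One has $xJ\subset xI\subset N$. Also $xJ\subset N'$, because $N'$ is a left
ideal. Hence $xJ\subset A$, and similarly $Jx\subset A$. The maps $j\mapsto xj$ and
$j\mapsto jx$ satisfy \eqref{balanced}, so they define an element $s\in Q^s(A)$.

Suppose that $sa=b\in A$. For $j\in J$ one has $bj=s(aj)=xaj$. Since $B$ is a domain,
$b=xa$. This element of $A$ has no constant term, so it lies in $N$. Now $a\in I$ by Lemma
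\ref{NN}. The case $as\in A$ is symmetric. \hfill $\square$

\begin{theorem}\label{main1}
Let $k$ be any field. Let $H$ be a Hopf algebra admitting a Hopf algebra homomorphism
$\rho:H\to k[SL_2]_q$ with $\rho(H)\ne k$. Let $H$ act on the domain \eqref{defA} via
$\rho$. Then the action extends to none of the rings
$$Q^s(A),\qquad Q^r(A),\qquad Q^l(A),\qquad Q^r_{\max}(A),\qquad Q^l_{\max}(A).$$
More precisely, it extends to no subring of $Q^r_{\max}(A)$ or $Q^l_{\max}(A)$ that
contains $A$ and $s$.
\end{theorem}

{\bf Proof.} Choose $h\in H$ such that $c=\rho(h)$ is not a scalar. After adding a scalar
to $h$ we have $\varepsilon(c)=1$.

Suppose that the action extends to a subring $Q\subset Q^r_{\max}(A)$ containing $A$ and
$s$. Take $s_1,\ldots,s_m\in Q$ as in Lemma \ref{obstruction}. By Section \ref{quot}, there
is a nonzero $a\in A$ with all $s_ia\in A$. Then $s\,(c\cdot a)\in A$. By Lemma
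\ref{fraction}, $c\cdot a\in I$. This contradicts Proposition \ref{escape}. For subrings of
$Q^l_{\max}(A)$, reverse all the products. \hfill $\square$

\begin{example}
The theorem applies to the quantized function algebra of any nontrivial semisimple group,
since it restricts to the quantum $SL_2$ of a simple root. The case $H=\mathbb C[SL_2]$
shows that it does not help to assume $H$ commutative, cosemisimple and finitely generated.
\end{example}

\section{The classical ring of quotients}

In this section $k$ is algebraically closed. We consider a Hopf algebra $K$ which is a
direct sum of two subcoalgebras,
\begin{equation}\label{split}
K=D\oplus D',\qquad D'\ne0,\qquad g\in D,\quad Dg=D,\quad D'g=D'
\quad\text{for all group-like }g\in K.
\end{equation}
For example, let $K$ be cosemisimple and not a group algebra. Then one can take for $D$ the
span of the group-like elements, and for $D'$ the sum of the other simple subcoalgebras.

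\subsection{A universal invertible element}

Each simple subcoalgebra $C\subset K$ has a basis $\{c_{ij}\}_{i,j=1}^{n_C}$ with
$\Delta c_{ij}=\sum_l c_{il}\otimes c_{lj}$. Fix these bases, and a basis $\mathcal B$ of a
linear complement to the coradical. Let $U$ be the algebra with the generators
$$u^C_{ij},\quad\bar u^C_{ij}\quad(1\le i,j\le n_C),\qquad\quad u^b\quad(b\in\mathcal B),$$
and the relations stating that, for each $C$, the matrices $u^C$ and $\bar u^C$ are inverse
to each other. Define $u\in\Hom(K,U)$ by $u(c_{ij})=u^C_{ij}$, $u(b)=u^b$.

By Lemma \ref{Tak}, the element $u$ is invertible and has the following universal
property. For any algebra $B$, the map $\chi\mapsto\chi\circ u$ is a bijection from the
algebra homomorphisms $U\to B$ onto the invertible elements of $\Hom(K,B)$.

\begin{lemma}
The algebra $U$ has a $K$-module algebra structure such that $h\cdot u(h')=u(hh')$.
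\end{lemma}

{\bf Proof.} The multiplication of $K$ is a coalgebra map. Hence
$h\otimes h'\mapsto u(hh')$ is an invertible element of
$\Hom(K\otimes K,U)=\Hom(K,\Hom(K,U))$. The universal property gives an algebra
homomorphism $U\to\Hom(K,U)$, $r\mapsto(h\mapsto h\cdot r)$, with $h\cdot u(h')=u(hh')$.
The expressions $h\cdot(h'\cdot r)$ and $(hh')\cdot r$ define two algebra homomorphisms
$U\to\Hom(K\otimes K,U)$. They agree on $u(K)$, so they are equal. For the same reason
$1\cdot r=r$. \hfill $\square$

\medskip

For a group-like $g$, the element $u(g)$ is a unit of $U$. Let $F$ be the group generated
by these units. The point of the next statement is that the matrices $u^C$ with $n_C\ge2$
have no determinants, and so produce no further units. Algebras generated by a pair of
mutually inverse matrices were studied by P.~M.~Cohn \cite{Cohn}, to whom the use of a
degree function is due.

\begin{proposition}\label{units}
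The algebra $U$ is a domain, and its group of units is $k^\times F$.
\end{proposition}

{\bf Proof.} For each $C$, with $n=n_C$, use the reductions
$$u_{in}\bar u_{nl}\to\delta_{il}-\sum_{j<n}u_{ij}\bar u_{jl},\qquad
\bar u_{in}u_{nl}\to\delta_{il}-\sum_{j<n}\bar u_{ij}u_{jl}.$$
They decrease the degree-lexicographic order, provided that the letters are well-ordered so
that the entries of each matrix increase with the column index. The only ambiguities are
$u_{in}\bar u_{nn}u_{nl}$ and $\bar u_{in}u_{nn}\bar u_{nl}$. Both reductions of the first
one lead to
$$(\delta_{in}+\delta_{ln}-1)\,u_{il}+\sum_{j,j'<n}u_{ij}\bar u_{jj'}u_{j'l},$$
and the second one is symmetric. By the diamond lemma \cite{Berg}, the reduced words form a
basis of $U$. In particular, $F$ is a free group on the $u(g)$.

Filter $U$ by giving degree $0$ to the letters $u(g)^{\pm1}$ and degree $1$ to all other
letters. The part of degree $0$ is the group algebra $kF$. The reduced words form a basis of
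$\gr U$, and in $\gr U$ the relations with $n_C\ge2$ become
$u^C\bar u^C=\bar u^Cu^C=0$.

Introduce symbols $X_C,Y_C$ of size $n_C$ for all $C$ with $n_C\ge2$, and symbols $X_b$ of
size $1$ for $b\in\mathcal B$. The {\it type} of a word is obtained by replacing $u^C_{ij}$,
$\bar u^C_{ij}$, $u^b$ with $X_C$, $Y_C$, $X_b$, respectively. It is an element
$$\theta=\gamma_0Z_1\gamma_1\cdots Z_m\gamma_m,\qquad\gamma_i\in F,$$
of the free group on the $u(g)$ and the symbols. The algebra $\gr U$ is graded by types. Let
$m\ge1$, and let $n_i$ be the size of the symbol $Z_i$. Group the column index of each letter
together with the row index of the next one. This identifies the component of type $\theta$
with
$$k^{n_1}\otimes V_1\otimes\cdots\otimes V_{m-1}\otimes k^{n_m}.$$
Here $V_i=k^{n_i}\otimes k^{n_{i+1}}$, unless $\gamma_i=1$ and
$\{Z_i,Z_{i+1}\}=\{X_C,Y_C\}$ for some $C$. In the latter case $V_i$ is the quotient of this
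space by the line spanned by $\omega=\sum_je_j\otimes e_j$.

Let $f,f'\in\gr U$ be nonzero and homogeneous with respect to types. If one of them has
degree $0$, then it is a unit, and $ff'\ne0$. Otherwise $f\in V\otimes k^n$ and
$f'\in k^{n'}\otimes V'$, where $V$, $V'$ collect the remaining tensor factors. The product
$ff'$ is either $f\otimes f'$, or the class of $f\otimes f'$ modulo
$V\otimes\omega\otimes V'$. Suppose that this class is zero. Applying suitable linear
functionals on $V$ and $V'$, we get a nonzero decomposable tensor proportional to $\omega$.
This is impossible, since $\omega$ has rank $n\ge2$. Thus $ff'\ne0$.

A free group is orderable, so $\gr U$ is a domain. Hence $U$ is a domain and the degree is
additive on it. All the units of $U$ therefore lie in $kF$. As $F$ is orderable, they lie in
$k^\times F$. \hfill $\square$

\subsection{A subalgebra normalized by the units}

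Let $\zeta$ be an indeterminate. The algebra $E=\Hom(K,k(\zeta))$ is a $K$-module algebra
under $(h\cdot f)(h')=f(h'h)$. Define $\varphi\in E$ by
$$\varphi|_D=\zeta\,\varepsilon|_D,\qquad\varphi|_{D'}=\varepsilon|_{D'}.$$
Since $E=\Hom(D,k(\zeta))\times\Hom(D',k(\zeta))$ as an algebra, the element
$\varphi=(\zeta,1)$ is central and invertible. Let $\chi:U\to k(\zeta)$ be the algebra
homomorphism with $\chi\circ u=\varphi$. The formula
$$\Phi(r)(h)=\chi(h\cdot r)$$
defines a homomorphism of $K$-module algebras $\Phi:U\to E$. For a group-like $g$, it follows
from \eqref{split} that $\Phi(u(g))(h)=\varphi(hg)=\varphi(h)$. By Proposition \ref{units},
\begin{equation}\label{Phi}
\Phi(w)\in k^\times\varphi^{\mathbb Z}\qquad\text{for every unit }w\in U.
\end{equation}

Consider the $K$-module subalgebra
$$R=\{r\in U\,|\ \Phi(r)(K)\subset k[\zeta]\}.$$
Let $\Sigma$ be the set of those units of $U$ which belong to $R$. It contains $v=u(1)$.

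\begin{lemma}\label{order}
1. One has $vR=Rv$. The subalgebra $\widetilde R=\bigcup_{m\ge0}v^{-m}R$ of $U$ contains
the inverses of all elements of $\Sigma$.

2. Let $c\in D'$, $\varepsilon(c)=1$. Then $c\cdot w\notin vR$ for all $w\in\Sigma$.
\end{lemma}

{\bf Proof.} Since $\Phi(v)=\varphi$ is central, $vRv^{-1}=R$. Let $w\in\Sigma$. By
\eqref{Phi}, $\Phi(w)=\lambda\varphi^m$ with $\lambda\in k^\times$. Evaluating at $1\in D$
shows that $m\ge0$. Then $\Phi(v^mw^{-1})$ is a scalar, so $v^mw^{-1}\in R$. This proves the
first statement.

Further, $\chi(c\cdot w)=\Phi(w)(c)=\lambda$. However, $\chi(v)=\zeta$ and
$\chi(R)\subset k[\zeta]$, so that $\chi(vR)\subset\zeta k[\zeta]$. This proves the second
statement. \hfill $\square$

\subsection{A primitive algebra}

It remains to adjoin an ideal to $R$ so that all the elements outside $\Sigma$ become zero
divisors. This is a familiar device for prescribing the regular elements of a ring; we need
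an equivariant version of it.

Let $\Lambda=U\#K$ be the smash product. The map
$$\pi:\Lambda\to U,\qquad r\#h\mapsto S^{-1}(h)\cdot r,$$
is right $U$-linear by a direct computation, and $\pi(1)=1$. If $r\in U$ and
$1\in\Lambda r$, then $1\in Ur$, and $r$ is a unit because $U$ is a domain. Let $W$ be the
direct sum of infinitely many copies of each of the left modules $\Lambda/\Lambda r$, where
$r$ runs over the non-units of $U$, including $0$. By construction, every non-unit of $U$
has an infinite dimensional kernel in $W$, and every nonzero element of $U$ has infinite
rank.

The algebra $\End_kW$ is a $K$-module algebra under $h\cdot T=\sum h_1TS(h_2)$. It contains
$U$ as a $K$-module subalgebra. The operators of finite rank form a $K$-stable ideal
$\mathcal F$, and $U\cap\mathcal F=0$. Put
\begin{equation}\label{defA2}
A=R\oplus\mathcal F,\qquad Q=\widetilde R\oplus\mathcal F.
\end{equation}
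Then $A$ is a $K$-module algebra. It is primitive, since $W$ is a faithful simple
$A$-module.

\begin{lemma}\label{classical}
Every regular element of $A$ lies in $\Sigma+\mathcal F$. The algebra $Q$ is both a left
and a right classical ring of quotients of $A$.
\end{lemma}

{\bf Proof.} Let $y=r+T$ be regular, with $r\in R$, $T\in\mathcal F$. The operator $y$ is
injective, for otherwise $yT'=0$ for some $T'$ of rank one. If $r$ were a non-unit of $U$,
its infinite dimensional kernel would meet the subspace $\ker T$ of finite codimension.
Hence $r\in\Sigma$, and $y=r(1+r^{-1}T)$. The second factor is injective and lies in
$1+\mathcal F$, so it has an inverse in $1+\mathcal F$. By Lemma \ref{order}, $y$ is
invertible in $Q$.

Finally, $v$ is regular in $A$, and $v\mathcal F=\mathcal Fv=\mathcal F$. Together with
$vR=Rv$, this gives $Q=\bigcup_mv^{-m}A=\bigcup_mAv^{-m}$. \hfill $\square$

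\begin{theorem}\label{main2}
Let $k$ be algebraically closed. Suppose that a Hopf algebra $H$ has a quotient Hopf algebra
$K$ satisfying \eqref{split}. Then there is a primitive $H$-module algebra $A$ which has a
two-sided classical ring of quotients $Q$, such that the action does not extend to $Q$.
\end{theorem}

{\bf Proof.} Let $H$ act on the algebra $A$ of \eqref{defA2} through $K$. Choose $c\in D'$
with $\varepsilon(c)=1$, and a preimage $h\in H$ of $c$. Suppose that the action extends to
$Q$. Apply Lemma \ref{obstruction} to $s=v^{-1}$ and $h$. The resulting elements $s_i$ have
a common regular right denominator $y\in A$. Therefore $c\cdot y\in vA$.

By Lemma \ref{classical}, $y\in w+\mathcal F$ for some $w\in\Sigma$. Passing to
$A/\mathcal F=R$, we get $c\cdot w\in vR$. This contradicts Lemma \ref{order}.
\hfill $\square$

\begin{example}
An action of the algebra of functions on a finite group is the same as a grading by this
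group. Hence, for every finite non-abelian group $G$, there is a primitive $G$-graded complex
algebra whose classical ring of quotients exists but admits no compatible $G$-grading. For
$G=S_3$ the Hopf algebra has dimension six.
\end{example}

\section{When an extension always exists}\label{sharp}

\subsection{Cosemisimple Hopf algebras}

Theorem \ref{main2} and Proposition \ref{pointed} imply the following.

\begin{corollary}
Let $H$ be a cosemisimple Hopf algebra over an algebraically closed field. All actions of
$H$ extend to the classical right rings of quotients, whenever these exist, if and only if
$H$ is a group algebra.
\end{corollary}

\subsection{Affine algebraic groups}

\begin{theorem}\label{main3}
Let $G$ be an affine algebraic group over an algebraically closed field $k$ of
characteristic zero, and let $G^\circ$ be its identity component.

1. If $G^\circ$ is solvable, then every action of $k[G]$ on a prime algebra $A$ extends to
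$Q^s(A)$, $Q^r(A)$ and $Q^l(A)$. Otherwise, there is an action on a domain which extends to
none of these rings.

2. If all irreducible rational representations of $G$ are one-dimensional, then every action
of $k[G]$ extends to the classical right ring of quotients, whenever this ring exists.
Otherwise, there is an action on a primitive algebra for which the ring exists and the action
does not extend.
\end{theorem}

The proof uses the incomparability theorem of Cohen and Montgomery \cite[\S 7]{CM}: if $A$
is graded by a finite group, with identity component $A_1$, and $P\subsetneq P'$ are prime
ideals of $A$, then $P\cap A_1\ne P'\cap A_1$. We need the following consequence of it.

\begin{lemma}\label{graded}
Let $A$ be a prime algebra graded by a finite group, and let $I$ be a nonzero ideal. Then
$I\cap A_1$ has zero left annihilator in $A_1$.
\end{lemma}

{\bf Proof.} Suppose first that $I_1=I\cap A_1\ne0$. Let $a\in A_1$ and $aI_1=0$. The ideal
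$J=AI_1A\subset I$ is graded and nonzero. The graded right ideal $aJ$ has zero identity
component. If $n$ is the order of the group, then any product of $n$ homogeneous elements
of $aJ$ has a consecutive subproduct of degree $1$. So $(aJ)^n=0$, and $a=0$ by primeness.

Now suppose that $I\cap A_1=0$. Enlarge $I$ to an ideal $P$ which is maximal subject to
$P\cap A_1=0$. By the first part of the proof, the product of two ideals that properly
contain $P$ has a nonzero intersection with $A_1$. Hence $P$ is prime. The pair
$0\subsetneq P$ contradicts incomparability. \hfill $\square$

\medskip

{\bf Proof of Theorem \ref{main3}.} 1. If $G^\circ$ is not solvable, there is a nontrivial
homomorphism $SL_2\to G$, and Theorem \ref{main1} applies with $q=1$.

Let $G^\circ$ be solvable. We verify the assumption of Proposition \ref{contin}. The locally
constant functions on $G$ grade $A$ by the finite group $G/G^\circ$. The component $A_1$ is
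the image of the characteristic function of $G^\circ$. Since $k[G]$ is commutative, $A_1$ is
stable under $k[G]$, and the action on $A_1$ factors through $k[G^\circ]$. The latter Hopf
algebra is pointed by the Lie--Kolchin theorem.

Let $I\subset A$ be a nonzero ideal, $I_1=I\cap A_1$, and let $C\subset k[G]$ be a finite
dimensional subcoalgebra. Denote by $\bar C$ its image in $k[G^\circ]$, and by
$g_1,\ldots,g_r$ the group-like elements of $\bar C$. They act on $A_1$ by automorphisms.
By Lemma \ref{graded}, the ideal
$$L=(g_1^{-1}\cdot I_1)\cdots(g_r^{-1}\cdot I_1)$$
of $A_1$ has zero left annihilator. So all its powers are nonzero.

The coradical $\bar C_0$ is spanned by the $g_i$, hence $\bar C_0\cdot L\subset I_1$. Choose
$m$ such that $\bar C$ equals the term $\bar C_m$ of its coradical filtration. Then
$\Delta^{(m+1)}(\bar C)$ lies in the span of the tensors with at least one factor in
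$\bar C_0$. Therefore $C\cdot L^{m+1}\subset I_1\subset I$, as required.

2. If all irreducible representations are one-dimensional, then $k[G]$ is pointed, and
Proposition \ref{pointed} applies. Otherwise, write $G$ as a semidirect product of its
unipotent radical and a linearly reductive subgroup $M$, see \cite{Most}. The unipotent
radical acts trivially in irreducible representations of $G$. So $M$ has an irreducible
representation of dimension at least two. Thus $k[M]$ is a cosemisimple quotient of $k[G]$
which is not a group algebra, and Theorem \ref{main2} applies. \hfill $\square$

\begin{remark}
We do not claim a classification for arbitrary Hopf algebras. Theorem \ref{main1} concerns
infinite dimensional $H$ only. Theorem \ref{main2} says nothing about those non-pointed $H$
which have no quotient satisfying \eqref{split}.
\end{remark}

\subsection{Appendix. A finitely generated example}

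The domain in Theorem \ref{main1} can be made a corner of a finitely generated algebra. We
use an equivariant form of the affinization construction, see \cite{Bell}.

\begin{proposition}\label{affine}
Let $H$ be as in Theorem \ref{main1}. There is a finitely generated prime $H$-module algebra
$\widetilde A$ such that the action extends to none of the Martindale or maximal rings of
quotients of $\widetilde A$.
\end{proposition}

{\bf Proof.} Let $K=k[SL_2]_q$. Take $A$, $J$, $s$, $h$, $c$ as in Section \ref{mart}, and
let $a_0,a_1,\ldots$ be a basis of $A$. Let $\mathcal E$ be the algebra generated by an
idempotent $e$, a copy of the polynomial algebra $K[z]$ with unit $1-e$, and two elements
$$\alpha=e\alpha(1-e),\qquad\beta=(1-e)\beta e,$$
with no other relations. It is finitely generated. Make it a $K$-module algebra by declaring
$e$, $\beta$ and the copy of $K[z]$ invariant, and putting $f\cdot\alpha=\alpha f$ for
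$f\in K$.

The corner $e\mathcal Ee$ is the tensor algebra of the space $\alpha K[z]\beta$. Hence
$\alpha fz^i\beta\mapsto f\cdot a_i$ defines a surjective homomorphism of $K$-module algebras
$\sigma:e\mathcal Ee\to A$. Put
$$\mathcal P=\{y\in\mathcal E\,|\ \sigma(e\mathcal Ey\mathcal Ee)=0\},\qquad
\widetilde A=\mathcal E/\mathcal P.$$
The ideal $\mathcal P$ is $K$-stable by \eqref{id2}, and it is prime because $A$ is a domain.
Also $e\mathcal Pe=\ker\sigma$, so that $e\widetilde Ae=A$.

For $y,y'\in\widetilde A$ and $j\in J$, consider the rules
$$yjy'\mapsto\big(s\,(eye)\,j\big)\,y',\qquad yjy'\mapsto y\,\big(j\,(ey'e)\,s\big).$$
The bracketed products are taken in $Q^s(A)$ and lie in $A$. By associativity in $Q^s(A)$,
these rules satisfy \eqref{balanced} on elements of the form $yjy'$. Since $\widetilde A$ is
prime, this identity shows that they extend to well-defined linear maps on
$\widetilde AJ\widetilde A$. We get $\tilde s\in Q^s(\widetilde A)$ with $\tilde sj=sj$ and
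$j\tilde s=js$ for $j\in J$.

Suppose that the action of $H$ extends to a subring of $Q^r_{\max}(\widetilde A)$ containing
$\widetilde A$ and $\tilde s$. By Lemma \ref{obstruction}, there is a dense right ideal
$\mathfrak a\subset\widetilde A$ with $\tilde s\,(c\cdot\mathfrak a)\subset\widetilde A$.
Density gives a nonzero element $ey\in\mathfrak a$. Primeness then gives a nonzero element
$a=eyy'e\in\mathfrak a\cap A$.

Put $b=\tilde s\,(c\cdot a)\in\widetilde A$. For $j\in J$ one has
$(ebe)\,j=s\,(c\cdot a)\,j$. Hence $s\,(c\cdot a)=ebe\in A$. This contradicts Lemma
\ref{fraction} and Proposition \ref{escape}. The left-hand case is symmetric.
\hfill $\square$

\end{document}
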